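\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Cont}{{\rm Cont_0}}
\newcommand{\tildecont}{{\rm \widetilde{Cont}_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bproof}{\noindent{\textit{Proof. }}}
\newcommand{\eproof}{\hfill\qed\medskip}

\begin{document}

\title{Order intervals of infinite Hofer diameter in contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

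\begin{abstract}
Nakamura's order metric on the contactomorphism group of a closed, strongly orderable contact manifold is bounded by the Shelukhin-Hofer metric. We show that there is no converse estimate, which answers a question of Nakamura. In every odd dimension at least five, we construct closed, Stein fillable, strongly orderable manifolds for which a single order interval contains a Shelukhin-Hofer isometric copy of an infinite-dimensional normed space. On many open manifolds, including $\R^{2n+1}$ for $n\geq 1$, we find contact forms for which the order metric is non-degenerate while all of its balls have infinite Shelukhin-Hofer diameter. We also extend Nakamura's criterion for the vanishing of the order metric to open manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\xi)$ is a connected contact manifold of dimension $2n+1$ with a coorientation, and $\alpha$ is a contact form inducing this coorientation. We write $\phi^H_t$ for the contact isotopy of a compactly supported Hamiltonian $H_t$. The time-one maps form the group $\Cont(M)$, whose universal cover is $\pi:\tildecont(M)\to\Cont(M)$.

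Eliashberg and Polterovich \cite{ep00} proposed to compare elements of these groups by means of isotopies with non-negative or positive Hamiltonian. This gives bi-invariant relations $\leq$ and $\ll$. A closed manifold is \emph{orderable} if it has no contractible positive loop of contactomorphisms, and \emph{strongly orderable} if it has no positive loop at all. In the second case $\leq$ is a partial order on $\Cont(M)$. The intervals $\{\phi\,|\,\phi_0\ll\phi\ll\phi_1\}$ generate the \emph{interval topology} of Chernov and Nemirovski \cite{cn20}.

A second structure on $\Cont(M)$ is the \emph{Shelukhin-Hofer metric} \cite{she17},
\begin{equation}
d^\alpha_{SH}(\phi_0,\phi_1)=\inf\Big\{\int_0^1\max_M|H_t|\,dt\ \Big|\ \phi^H_1\phi_0=\phi_1\Big\}.
\end{equation}
Hedicke \cite{hed21} proved that intervals are open for $d^\alpha_{SH}$ and asked whether the two topologies coincide.

Nakamura \cite{nak23} connected the two structures through the \emph{order pseudo-metric} $d_\alpha$. The number $d_\alpha(\phi_0,\phi_1)$ is the infimum of all $c>0$ such that $\phi_1\phi_0^{-1}$ is generated by some Hamiltonian $\leq c$ and also by some Hamiltonian $\geq -c$. Its version $\widetilde d_\alpha$ on the universal cover appears in Arlove's thesis \cite{arl21}. The main theorem of \cite{nak23} is the following; see Allais and Arlove \cite{aa23} for an independent treatment.

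\begin{thm}[\cite{nak23}]\label{thm:nakamura}
The pseudo-metric $d_\alpha$ is either zero or a metric, and $d_\alpha\leq d^\alpha_{SH}$. For closed $M$ it induces the interval topology, and it is zero exactly when there is a positive loop.
\end{thm}

In the examples computed in \cite{arl21,nak23} the two distances are equal. Nakamura expected that they can differ, and he left the following open.

\begin{que}[{\cite[Sections 2.1 and 2.2]{nak23}}]\label{que:equivalence}
Is $d_\alpha$ equivalent to $d^\alpha_{SH}$ on strongly orderable manifolds? Are their versions on $\tildecont(M)$ equivalent whenever $\widetilde d_\alpha$ separates elements with different images in $\Cont(M)$?
\end{que}

We answer both parts in the negative, the first on closed manifolds and the second on open ones. We also remove the compactness assumption from the last assertion of Theorem \ref{thm:nakamura}. Let $\R^\infty$ be the space of finitely supported real sequences with the norm $\|a\|_\infty=\max_i|a_i|$.

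\begin{thm}\label{thm:main}
(i) For every $n\geq2$ there is a closed, Stein fillable, strongly orderable $(M^{2n+1},\ker\alpha)$ and a homomorphism $\R^\infty\to\Cont(M)$ which is an isometric embedding for $d^\alpha_{SH}$ and has bounded image for $d_\alpha$.

(ii) For every $n\geq1$ the standard contact structure on $\R^{2n+1}$ has a contact form $\alpha$ such that $d_\alpha$ is non-degenerate and every ball of $d_\alpha$ or $\widetilde d_\alpha$ has infinite Shelukhin-Hofer diameter.

(iii) On an arbitrary $(M,\xi)$, there is a contact form with $d_\alpha\equiv0$ if and only if for each compact set $K\subseteq M$ some loop in $\Cont(M)$ is positive on $K$.
\end{thm}

More general versions of (i) and (ii) are stated in Section \ref{sec:results}.

The upper bounds in (i) and (ii) come from loops whose Hamiltonian is negative only near the neck of a connected sum. A loop is central in $\tildecont(M)$, so the factors of its $k$-th power can be conjugated independently. We use this to move their negative parts into $k$ disjoint slices of the neck. The negative part of the power then stays bounded, while its positive part grows with $k$. The lower bounds come from Chekanov's theorem on the displacement energy of Lagrangians \cite{che98}.

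\begin{rmk}
Several ingredients have predecessors. Spreading a product over disjoint sets is modelled on Sikorav's trick \cite{sik90}. McDuff \cite{mcd02} used non-contractible Hamiltonian loops to separate variants of Hofer's norm. Casals and Presas \cite{cp16} constructed positive loops by gluing, and Hedicke and Shelukhin \cite{hs24} obtained them from upper bounds on $d^\alpha_{SH}$. Weigel \cite{wei13} ruled them out by taking connected sums. The twist in Section \ref{sec:surgery} is of the kind used for squeezing in \cite{ekp06}. Estimating displacement energy in a covering goes back to Lalonde and McDuff \cite{lm95}, and our copy of $\R^\infty$ is similar to Usher's \cite{ush13}. Recently Arlove and Cant \cite{ac26} embedded $\R^\infty$ quasi-isometrically into the contactomorphism groups of certain hypertight prequantizations, for a conjugation invariant norm. Those manifolds have a positive loop, so $d_\alpha$ vanishes on them.
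\end{rmk}

\section{Main results}\label{sec:results}

\subsection{Distances and the order}\hfill

All Hamiltonians have compact support, and $f^H\in\tildecont(M)$ is the class of $(\phi^H_t)_{t\in[0,1]}$. For $U\subseteq M$ open, we extend elements of $\Cont(U)$ and $\tildecont(U)$ to $M$ by the identity. For a contactomorphism $g$ we define the conformal factor $\kappa_g$ by $g^*\alpha=\kappa_g\alpha$, and we put $g_*H=(\kappa_gH)\circ g^{-1}$. Then $g\phi^H_tg^{-1}$ is generated by $g_*H_t$, and $\phi^H_t\phi^F_t$ is generated by $H_t+(\phi^H_t)_*F_t$.

A \emph{loop} is a contact isotopy $\ell_t$ with $\ell_0=\ell_1=\id$. It is \emph{positive} (\emph{non-negative}) \emph{on} a set $K$ if its Hamiltonian is positive (non-negative) on $K$ for all $t$. After a homotopy through positive loops, a positive loop on a closed manifold is smooth in $t\in\R/\Z$ \cite[Lemma 3.1.A]{ep00}.

On $\tildecont(M)$, the relation $f\leq g$ means that $f^{-1}g=f^H$ for some $H\geq0$. It is transitive, bi-invariant and independent of $\alpha$. We will use the following standard facts, the first two of which follow from the composition formula.
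\begin{itemize}
\item[(O1)] If $H\leq F$, then $f^H\leq f^F$. Conversely, if $f\geq f^H$, then $f=f^F$ for some $F\geq H$.
\item[(O2)] If $h$ and $h'$ are autonomous and have disjoint supports, then $f^{h+h'}=f^hf^{h'}=f^{h'}f^h$.
\item[(O3)] The class $[\ell]$ of a loop is central in $\tildecont(M)$.
\end{itemize}
Put
\begin{equation}
\widetilde\delta_\alpha(f)=\inf\{c\in\R\,|\,f=f^H\text{ for some }H\geq-c\},\qquad
\delta_\alpha(\phi)=\inf_{\pi(f)=\phi}\widetilde\delta_\alpha(f).
\end{equation}
Running an isotopy backwards exchanges upper and lower bounds on its Hamiltonian. So the pseudo-metrics of \cite{nak23} are the right-invariant ones given by
\begin{equation}
\widetilde d_\alpha(\id,f)=\max\{\widetilde\delta_\alpha(f),\widetilde\delta_\alpha(f^{-1}),0\},\qquad
d_\alpha(\id,\phi)=\max\{\delta_\alpha(\phi),\delta_\alpha(\phi^{-1}),0\}.
\end{equation}
Let $\widetilde d^\alpha_{SH}$ be the Shelukhin-Hofer pseudo-metric on $\tildecont(M)$. Then
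\begin{equation}\label{eq:projection}
d_\alpha(\id,\pi(f))\leq\widetilde d_\alpha(\id,f),\qquad d^\alpha_{SH}(\id,\pi(f))\leq\widetilde d^\alpha_{SH}(\id,f).
\end{equation}

\subsection{Closed manifolds}\hfill

The examples in Theorem \ref{thm:main}(i) persist under connected sum with any Liouville fillable manifold.

\begin{thm}\label{thm:closed}
For each $n\geq2$ there is a closed Stein fillable contact manifold $M_0^{2n+1}$ with the following property. Let $Y^{2n+1}$ be closed, connected and Liouville fillable, for instance the standard sphere. Then $M=M_0\#Y$ is strongly orderable. Moreover, there are a contact form $\alpha$, a constant $C$ and a homomorphism $\Phi:\R^\infty\to\Cont(M)$ with
\begin{equation}
d^\alpha_{SH}(\Phi(a),\Phi(a'))=\|a-a'\|_\infty,\qquad d_\alpha(\Phi(a),\Phi(a'))\leq C\qquad\text{for all }a,a'\in\R^\infty.
\end{equation}
\end{thm}

We prove this in Section \ref{sec:proof closed}. On a closed manifold, changing the contact form changes both metrics by bounded factors, and the open balls of $d_\alpha$ are intervals \cite{nak23}. Hence we obtain the following.

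\begin{cor}
For $M$ as in Theorem \ref{thm:closed} and any contact form $\alpha$, the metric $d_\alpha$ is non-degenerate and some interval in $\Cont(M)$ has infinite $d^\alpha_{SH}$-diameter. There is no non-decreasing function $\varrho:[0,\infty)\to[0,\infty)$ with $d^\alpha_{SH}\leq\varrho\circ d_\alpha$. \eproof
\end{cor}

\subsection{Dependence on the contact form}\hfill

If the contact form may vary, then the two distances already differ on a Darboux ball, and they do so on the universal cover as well.

\begin{thm}\label{thm:forms}
Let $n\geq1$, let $M^{2n+1}$ be a connected open subset of the boundary of a Liouville domain, possibly the whole boundary, and let $\alpha_0$ be a contact form on $M$.

(i) Let $O\subseteq M$ be open and non-empty, and let $\eps>0$. There are $f\in\tildecont(O)$ and a function $\nu\geq1$, with $\nu-1$ compactly supported in $O$, such that every contact form $\alpha$ which equals $\nu\alpha_0$ on $O$ satisfies
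\begin{equation}
\widetilde d_\alpha(\id,f)<\eps,\qquad d^\alpha_{SH}(\id,\pi(f))>1/\eps.
\end{equation}

(ii) If $M$ is not compact, there is a form $\alpha=\nu\alpha_0$ with $\nu\geq1$ for which every ball of $d_\alpha$ has infinite $d^\alpha_{SH}$-diameter and every ball of $\widetilde d_\alpha$ has infinite $\widetilde d^\alpha_{SH}$-diameter. If $d_{\alpha_0}$ is non-degenerate, then so is $d_\alpha$.
\end{thm}

The proof is in Section \ref{sec:proof forms}. Part (i) applies to the unit cotangent bundle $ST^*T^{n+1}$, which is strongly orderable \cite{cfp17}. This confirms the expectation in \cite{nak23} that $\widetilde d_\alpha\neq\widetilde d^\alpha_{SH}$ in general, on closed manifolds of every odd dimension at least three. In the situation of (ii), the topology of $d_\alpha$ is strictly coarser than that of $d^\alpha_{SH}$.

\subsection{Vanishing on open manifolds}\hfill

\begin{prop}\label{prop:vanishing}
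For any $(M,\xi)$ the following are equivalent.

(a) $d_\alpha\equiv0$ for some contact form $\alpha$.

(b) For each compact $K\subseteq M$ there is a loop which is positive on $K$.
\end{prop}

\bproof
Assume (a), and let $h\geq0$ be equal to $1$ on $K$. For every $\eps>0$ we can write $\phi^{-h}_1=\phi^H_1$ with $H\geq-\eps$. The loop $\phi^h_t\phi^H_t$ has Hamiltonian at least $h-c\eps$, where $c$ bounds the conformal factors of $\phi^h_t$ for $t\in[0,1]$. For small $\eps$ it is positive on $K$.

Assume (b). By Theorem \ref{thm:nakamura} we may suppose that $M$ is not compact. Fix a contact form $\alpha_0$ and a function $h\geq0$ with $\phi^h_1\neq\id$. Inductively choose a compact exhaustion $K_1,K_2,\dots$ with ${\rm supp}\,h\subseteq K_1$, together with loops $\ell^i$ which are positive on $K_i$ and supported in the interior of $K_{i+1}$. The Hamiltonian of $\ell^i$ is at least $h/k_i-b_i$, for some integer $k_i\geq1$ and some function $b_i\geq0$ supported in ${\rm int}(K_{i+1})\setminus K_i$. By (O1) and (O2),
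\begin{equation}
[\ell^i]^{k_i}f^{-h}\geq f^{-k_ib_i}.
\end{equation}
Choose $\nu>0$ with $\nu k_ib_i\leq1/i$ for all $i$, and let $\alpha=\nu\alpha_0$. Passing from $\alpha_0$ to $\alpha$ multiplies the Hamiltonian of a given isotopy by $\nu$. So the map $\phi\neq\id$ generated by $-h$ with respect to $\alpha_0$ has $\delta_\alpha(\phi)\leq1/i$ for all $i$. Clearly $\delta_\alpha(\phi^{-1})\leq0$. Thus $d_\alpha$ is degenerate, and it vanishes by Theorem \ref{thm:nakamura}.
\eproof

\begin{ex}\label{ex:euclidean}
Let $n\geq1$ and $\lambda_0=\frac12\sum(x_idy_i-y_idx_i)$, where $w=x+iy\in\C^n$. We use the same symbol on complex vector spaces of other dimensions. Give $\R^{2n+1}=\R\times\C^n$ the form $dz+\lambda_0$. The dilations $D_u(z,w)=(u^2z,uw)$, $u>0$, multiply it by $u^2$.

Choose $g_v\in\Cont(\R^{2n+1})$, depending smoothly on a point $v$ in a small ball around $0$, with $g_0=\id$ and $g_v(v)=0$. Let $\gamma$ be a closed, negatively transverse curve in this ball with $\gamma(0)=0$. The loop $\ell_t=g_{\gamma(t)}$ is contractible. Differentiating $\ell_t(\gamma(t))=0$ shows that it is positive at $0$, hence near $0$. Conjugating by dilations, we get contractible loops which are positive on any given compact set. So $d_\alpha$ vanishes for some contact form on $\R^{2n+1}$.

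On the other hand, $\R^{2n+1}$ embeds into any Darboux ball \cite{cks09}, hence into $ST^*T^{n+1}$. For a form $\alpha_0$ pulled back from there, $d_{\alpha_0}$ is non-degenerate by Theorem \ref{thm:nakamura}. So ``some'' cannot be replaced by ``every'' in Proposition \ref{prop:vanishing}. Applying Theorem \ref{thm:forms}(ii) to this $\alpha_0$ gives Theorem \ref{thm:main}(ii).
\end{ex}

\begin{rmk}
Theorem \ref{thm:closed} concerns balls of a fixed radius. It does not decide whether the two \emph{topologies} agree on closed, strongly orderable manifolds, so Hedicke's question is not settled here. We also do not decide whether the metrics can be inequivalent on a closed, strongly orderable $3$-manifold, or on $\tildecont(M)$ for a closed orderable $M$.
\end{rmk}

\section{Loops which are negative only near a belt sphere}\label{sec:belt}

\subsection{Contact surgery}\label{sec:handle}\hfill

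We fix a model for Weinstein's surgery \cite{wei91} of index $m\in\{1,2\}$, where $m\leq n$. On $\R^m_q\times\R^m_p\times\C_w^{n+1-m}$ let
\begin{equation}
\lambda=2p\,dq+q\,dp+\lambda_0,\qquad Z=2p\,\partial_p-q\,\partial_q+\tfrac12w\,\partial_w,\qquad \rho=(|p|^2+|w|^8)^{1/4}.
\end{equation}
Then $Z$ is the Liouville field of $\lambda$, we have $Z\rho=\rho$, and $|q|\rho$ is constant along $Z$. The hypersurfaces $\partial_-=\{|q|=1\}$ and $\partial_+=\{\rho=1\}$ are transverse to $Z$, so $\lambda$ restricts to contact forms on them. Put
\begin{equation}
\begin{aligned}
S&=\partial_-\cap\{\rho=0\},& N_\eps&=\partial_-\cap\{\rho<\eps\},\\
\Sigma&=\partial_+\cap\{q=0\},& V_\eps&=\partial_+\cap\{|q|<\eps\}.
\end{aligned}
\end{equation}
The flow lines of $Z$ define a contactomorphism $N_\eps\setminus S\to V_\eps\setminus\Sigma$. Given a contact embedding $j:N_\eps\to Y$, we use it to glue $V_\eps$ to $Y\setminus j(S)$. The result $Y'$ is the surgery along $j$, and $\Sigma\subseteq Y'$ is its \emph{belt sphere}. If $m=1$ and the two balls forming $N_\eps$ go to different components of $Y$, this is the connected sum.

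Suppose that $Y$ bounds a Liouville domain $W$, with completion $\widehat W$. Then $Y'$ bounds a Liouville domain $W'$, which up to homotopy is $W$ with an $m$-cell attached along $j(S)$. Its completion is the union of $\widehat W$ and $\{|q|\rho<\eps\}$, glued along the symplectization $\{q\neq0,\ |q|\rho<\eps\}$ of $N_\eps$. In particular $\widehat W\subseteq\widehat W'$ with matching Liouville forms, and the symplectizations of $Y$ and $Y'$ coincide over $Y\setminus j(N_\eps)$. If $Y$ is Stein fillable, then so is $Y'$ \cite{ce12}.

\begin{lem}\label{lem:slices}
Let $\eps>0$.

(i) Some element of $\Cont(V_\eps)$ displaces a neighbourhood of $\Sigma$.

(ii) Let $0<\eps'<\eps$. There is a constant $c$ such that for every $k\geq1$ we can find $g_1,\dots,g_k\in\Cont(V_\eps)$ for which the sets $g_i(V_{\eps'})$ are pairwise disjoint and $\kappa_{g_i}\leq c$ on $V_{\eps'}$.
\end{lem}

\bproof
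The set $\{\rho>0\}$ is the symplectization of $\partial_+$. The function $F=p_1/\rho$ satisfies $ZF=F$, so its Hamiltonian vector field descends to a contact vector field on $\partial_+$. The $Z$-invariant extension of $q_1|_{\partial_+}$ is $q_1\rho$. At points with $q=0$, its derivative along the Hamiltonian vector field is
\begin{equation}
\rho\,\frac{\partial F}{\partial p_1}=1-\frac{p_1^2}{2\rho^4}\geq\frac12.
\end{equation}
So the contact vector field is transverse to $\{q_1=0\}$ along $\Sigma$. Cutting off its Hamiltonian away from $\Sigma$, we get a flow $\psi_u\in\Cont(V_\eps)$ and a number $u_0>0$ such that the spheres $\psi_u(\Sigma)$, $0\leq u\leq u_0$, are pairwise disjoint. This proves (i).

The maps $(q,p,w)\mapsto(e^{-s}q,e^sp,w)$ preserve $\lambda$, so they induce a contact flow $\chi_s$ on $\partial_+$. Let $s\geq0$ and $(q,p,w)\in\partial_+$, and put $\rho_s=\rho(e^sp,w)\in[1,e^{s/2}]$. To return to $\partial_+$ we follow $Z$ for the time $-\log\rho_s$. Hence $\chi_s$ has conformal factor $1/\rho_s\leq1$, and it multiplies $|q|$ by $e^{-s}\rho_s\leq e^{-s/2}$. Cut off its Hamiltonian outside $\overline{V_{\eps'}}$, so that $\chi_s\in\Cont(V_\eps)$. This does not change $\chi_s$ on $V_{\eps'}$ for $s\geq0$.

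Given $k$, let $g_i=\psi_{iu_0/k}\circ\chi_s$. For large $s$ the sets $g_i(V_{\eps'})$ are disjoint. On $V_{\eps'}$ the conformal factors are at most $c=\max_{0\leq u\leq u_0}\max\kappa_{\psi_u}$.
\eproof

\subsection{Powers of a loop}\hfill

The next proposition is the source of the upper bounds in Theorems \ref{thm:closed} and \ref{thm:forms}.

\begin{prop}\label{prop:powers}
Suppose that $M$ contains a copy of $V_\eps$, and let $U\subseteq M\setminus V_\eps$ be open in $M$. Let $\ell$ be a loop which is positive on $U$ and non-negative outside a compact subset of $V_\eps$. Then there is a function $b\geq0$, compactly supported in $V_\eps$, such that every $f\in\tildecont(U)$ satisfies
\begin{equation}\label{eq:powers}
[\ell]^kf\geq f^{-b}\qquad\text{for some }k\geq1.
\end{equation}
Consequently $d_\alpha(\id,\pi(f))\leq\max b$ for all $f\in\tildecont(U)$. If $\ell$ is contractible, then also $\widetilde d_\alpha(\id,f)\leq\max b$.
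\end{prop}

\bproof
Let $H$ generate $\ell$. Choose $\eps'<\eps''<\eps$ and a function $b_0\geq0$, supported in $V_{\eps'}$, with $H_t\geq-b_0$. Apply Lemma \ref{lem:slices}(ii) to $V_{\eps'}\subseteq V_{\eps''}$. The closure of $V_{\eps''}$ is compact, so after enlarging $c$ we may measure the conformal factors with $\alpha$. Let $b\geq0$ be supported in $V_\eps$ and equal to $c\max b_0$ on $V_{\eps''}$.

Let $f\in\tildecont(U)$. By (O1) there is a function $h\geq0$, compactly supported in $U$, with $f\geq f^{-h}$. Since $H$ is positive on the support of $h$, we have $H_t\geq h/k-b_0$ for some $k$. Take $g_1,\dots,g_k$ from the lemma and put $b_i=(g_i)_*b_0$. These functions have disjoint supports in $V_{\eps''}$ and are bounded by $c\max b_0$. So $b_1+\dots+b_k\leq b$. Also $(g_i)_*h=h$. Conjugating $[\ell]\geq f^{h/k-b_0}$ by a lift of $g_i$ and using (O3), we get
\begin{equation}
[\ell]\geq f^{h/k-b_i},\qquad i=1,\dots,k.
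\end{equation}
By (O2) the product of these inequalities is $[\ell]^k\geq f^{-b_1-\dots-b_k}f^h$. This gives \eqref{eq:powers}. The remaining claims follow from (O1) by applying \eqref{eq:powers} to $f$ and to $f^{-1}$.
\eproof

\section{Displacement energy in the filling}\label{sec:displacement}

Let $K$ be a closed Lagrangian in an exact symplectic manifold, and let $J$ be a compatible almost complex structure for which the manifold is geometrically bounded. Let $\hbar(K,J)\in(0,\infty]$ be the infimum of the areas of non-constant $J$-holomorphic discs with boundary on $K$. There are no non-constant holomorphic spheres, so Chekanov's theorem takes the following form.

\begin{thm}[\cite{che98}, see also \cite{oh97}]\label{thm:chekanov}
If the time-one map of a compactly supported Hamiltonian $G$ displaces $K$, then $\int_0^1(\max G_t-\min G_t)\,dt\geq\hbar(K,J)$.
\end{thm}

Let $(\widehat W,\lambda)$ be the completion of a Liouville domain $W$. We always take $J$ on $\widehat W$ to be invariant under the Liouville flow outside a compact set. The theorem then applies to $\widehat W$, to its coverings, and to $\widehat W\times\C$. For an open set $M\subseteq\partial W$ with a contact form $\alpha$, we write its symplectization $SM\subseteq\widehat W$ as $(0,\infty)\times M$ with $\lambda=r\alpha$. The isotopy $\phi^H_t$ lifts to an isotopy of $SM$ which preserves $\lambda$ and has Hamiltonian $rH_t$.

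The following cut-off argument is due to Usher \cite{ush15}. It was applied to contact isotopies by Shelukhin \cite{she17}.

\begin{lem}\label{lem:displacement}
Let $\overline W\to\widehat W$ be a covering, $\overline M$ the induced covering of $M$, and $K\subseteq(0,r_0]\times\overline M$ a closed Lagrangian. Let $\Psi_t$ be the lift of $\phi^H_t$ to $S\overline M$ with $\Psi_0=\id$. If $\Psi_1(K)\cap K=\emptyset$, then
\begin{equation}
2r_0\int_0^1\max_M|H_t|\,dt\geq\hbar(K,J).
\end{equation}
\end{lem}

\bproof
The isotopy $\Psi_t^{-1}$ also displaces $K$, and it is generated by $-(rH_t)\circ\Psi_t$. Given $r_1>r_0$, let $\beta:S\overline M\to[0,1]$ be compactly supported in $\{r<r_1\}$ and equal to $1$ near $K$. The Hamiltonian $G_t=-(\beta rH_t)\circ\Psi_t$ extends by zero to $\overline W$. It agrees with the previous one near $\Psi_t^{-1}(K)$, so it displaces $K$. Since $|G_t|\leq r_1\max|H_t|$, the claim follows from Theorem \ref{thm:chekanov} as $r_1\to r_0$.
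\eproof

Strong orderability will follow from the same theorem, by a suspension argument in the spirit of \cite{pol93}. Recall that the orbits of a loop of diffeomorphisms represent central elements of the fundamental group.

\begin{prop}\label{prop:orderable}
Let $M=\partial W$ be connected, and assume that $\pi_1(M)$ has trivial centre. Suppose that $SM$ contains a closed connected Lagrangian $K$ such that $\pi_1(K)\to\pi_1(\widehat W)$ is injective. Then $M$ is strongly orderable.
\end{prop}

\bproof
Suppose that $\Psi_t$, $t\in\R/\Z$, is the lift of a positive loop to $SM$. Then $G(x,t)=\lambda(\partial_t\Psi_t(x))$ is positive. The map
\begin{equation}
\iota:K\times\R/\Z\to\widehat W\times\C,\qquad \iota(x,t)=\Big(\Psi_t(x),\sqrt{G(x,t)/\pi}\;e^{-2\pi it}\Big)
\end{equation}
is an embedding, because the argument of its second component determines $t$. We have $\iota^*(\lambda+\lambda_0)=\lambda|_K+G\,dt-G\,dt=\lambda|_K$, so $\iota$ is Lagrangian.

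The orbits of the loop are contractible. Hence, if a closed curve in $K\times\R/\Z$ bounds a disc in $\widehat W\times\C$, its projection to $K$ is contractible in $\widehat W$, and therefore in $K$. By Stokes' theorem the disc has area zero. So $\hbar=\infty$ for the image of $\iota$. This contradicts Theorem \ref{thm:chekanov}, since any compact subset of $\widehat W\times\C$ is displaced by a cut-off translation.
\eproof

\section{Proof of Theorem \ref{thm:forms}}\label{sec:proof forms}

\subsection{Proof of the first part}\hfill

We begin with a model. Form the connected sum of two standard spheres $S^{2n+1}$, with neck $V$. The complement of the surgery point in the first sphere is contactomorphic to $\R^{2n+1}$ \cite[Proposition 2.1.8]{gei08}. By Example \ref{ex:euclidean}, it carries a contractible loop which is positive outside the attaching ball. Extend the loop and its contraction by the identity to the connected sum. The extended loop is non-negative outside a compact subset of $V$. Let $U$ be a ball in the first summand which is disjoint from $V$.

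The connected sum is again the standard sphere. Removing a point of the second summand outside $\overline V$, we see that $U$, $V$ and the support of the contraction lie in a bounded open ball of $\R^{2n+1}$. Apply Proposition \ref{prop:powers} in this ball. It gives a function $b\geq0$, with support disjoint from $U$, such that
\begin{equation}\label{eq:local}
f\geq f^{-b}\qquad\text{for all }f\in\tildecont(U).
\end{equation}
Transport the whole ball into a Darboux chart for $\alpha_0$ in $O$ by a dilation $D_u$. This multiplies $b$ by $u^2$. So we may assume that \eqref{eq:local} holds in $O$ and that $\max b<\eps$ with respect to $\alpha_0$. The order does not depend on the contact form. Therefore $\widetilde d_\alpha(\id,f)<\eps$ for all $f\in\tildecont(U)$ and all $\alpha$ which agree with $\alpha_0$ on the support of $b$.

Now fix a small ball $U'$ with compact closure in $U$, an element $f\in\tildecont(U)$ which displaces $U'$, a Lagrangian torus $K\subseteq SU'$, and an almost complex structure $J$ on the completed filling. Let $r_0$ be the maximum on $K$ of the radial coordinate of $\alpha_0$. Let $\nu\geq1$ be equal to a constant $\Lambda$ on $U'$, with $\nu-1$ compactly supported in $U$. If $\alpha=\nu\alpha_0$ on $O$, then the radial coordinate of $\alpha$ is at most $r_0/\Lambda$ on $K$. Lemma \ref{lem:displacement}, for the trivial covering, gives
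\begin{equation}
d^\alpha_{SH}(\id,\pi(f))\geq\frac{\Lambda\,\hbar(K,J)}{2r_0}.
\end{equation}
This exceeds $1/\eps$ for large $\Lambda$. \eproof

\subsection{Proof of the second part}\hfill

Choose a locally finite sequence of disjoint balls $O_i\subseteq M$, and apply the first part to $O_i$ with $\eps=1/i$. The product $\nu$ of the resulting functions defines a form $\alpha=\nu\alpha_0$, and the resulting elements satisfy $\widetilde d_\alpha(\id,f_i)\to0$ and $d^\alpha_{SH}(\id,\pi(f_i))\to\infty$. The claims about balls follow from \eqref{eq:projection} and right invariance. Finally, if $c\geq0$ and $\nu H\geq-c$, then $H\geq-c$. So $d_\alpha\geq d_{\alpha_0}$. \eproof

\section{Positive loops and surgery}\label{sec:surgery}

In this section $n\geq2$. Let $\Fr(X)$ be the bundle of conformally symplectic frames of the contact distribution of $X$. We call a loop of contactomorphisms \emph{frame-trivial} if its orbits in $\Fr(X)$ are contractible. This property depends only on the homotopy class of the loop, and it passes to powers.

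We need two instances of Gromov's $h$-principle in contact manifolds of dimension at least five.
\begin{itemize}
\item[(H1)] Every closed curve can be $C^0$-approximated by embedded isotropic circles. Two homotopic embedded isotropic circles are related by a compactly supported contact isotopy.
\item[(H2)] A homotopy between two embedded positively transverse circles $\gamma_0,\gamma_1$ can be deformed, relative to its ends, to one of the form $g_u\circ\gamma_0$ for a contact isotopy $g_u$.
\end{itemize}
Statement (H1) is the $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{em02} together with isotopy extension \cite[Theorem 2.6.2]{gei08}. There is no formal obstruction, since homotopic circles are smoothly isotopic and the pair $(S^{2n},S^{2n-1})$ is $2$-connected. Statement (H2) follows from the parametric $h$-principle for maps transverse to a contact structure \cite[Section 14.2]{em02}, general position, and isotopy extension \cite[Theorem 2.6.12]{gei08}.

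\subsection{Fixing a neighbourhood of a point}\hfill

\begin{lem}\label{lem:point}
Let $X$ be a closed connected contact manifold with a frame-trivial positive loop, and let $O$ be an open Darboux ball around $x\in X$. Then there is a loop which is the identity near $x$ and is positive outside a compact subset of $O$.
\end{lem}

\bproof
Let $\ell_t$, $t\in\R/\Z$, be the given loop. Its orbits are positively transverse. After composing with a $C^\infty$-small loop, we may assume that some orbit $\gamma_0$ is embedded. Let $\Gamma_0$ be an orbit in $\Fr(X)$ over $\gamma_0$. Choose an embedded positively transverse circle $\gamma_1$ in $O$ and a lift $\Gamma_1$ which is contractible in $\Fr(O)$. There is a homotopy from $\Gamma_0$ to $\Gamma_1$, and we apply (H2) to its projection. By homotopy lifting, $dg_1(\Gamma_0)$ is homotopic to $\Gamma_1$ through lifts of $\gamma_1$. So after conjugating $\ell$ by $g_1$, there is a frame at a point $y\in O$ whose orbit lies in $\Fr(O)$ and is contractible there.

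The action of $\Cont(O)$ on $\Fr(O)$ is transitive and has smooth local sections. Hence this contractible curve is also the orbit of a loop $\zeta_t$ in $\Cont(O)$. The maps $m_t=\zeta_t^{-1}\ell_t$ fix $y$ and act as the identity on $\xi_y$. In Darboux coordinates centred at $y$, the germs $D_u^{-1}m_tD_u$, $u\in(0,1]$, extend smoothly to $u=0$. The limit is a contact map $(z,w)\mapsto(z+Q_t(w),w)$ with $Q_t$ quadratic, so it is the identity. We have obtained isotopies of germs fixing $y$, from the identity to $m_t$, which are constant for $t=0,1$. Cutting off their Hamiltonians gives a loop $\zeta'_t$ in $\Cont(O)$ which equals $m_t$ near $y$.

The loop $(\zeta_t\zeta'_t)^{-1}\ell_t$ is the identity near $y$. Outside a compact subset of $O$ it has the same Hamiltonian as $\ell$. Conjugate it by an element of $\Cont(O)$ taking $y$ to $x$.
\eproof

\subsection{Surgery on a prequantization}\hfill

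Let $P\to B$ be a prequantization of a closed connected symplectic manifold $(B^{2n},\omega)$. This means that $P$ is a principal $\R/\Z$-bundle with a connection form $\alpha_P$ such that $d\alpha_P$ is the pull-back of $\omega$. The Reeb flow $\varphi_t$ is a positive loop, but in our application its orbits will not be contractible. One surgery corrects this.

\begin{prop}\label{prop:surgery}
Let $D\subseteq B$ be a Darboux ball. There is a surgery of index $2$ on $P$, with attaching region in $P|_D$, whose result $X$ has a frame-trivial positive loop.
\end{prop}

\bproof
Take $m=2$ in Section \ref{sec:handle}, and identify $\R^2$ with $\C$. The rotation
\begin{equation}
R_t(q,p,w)=(e^{2\pi it}q,e^{2\pi it}p,w)
\end{equation}
preserves $\lambda$, $\rho$ and $|q|$. We will modify the Reeb loop so that it equals $R_t$ near the attaching circle.

\emph{Step 1: a model containing both circle actions.} Give $\R/\Z\times\R\times\C^n$ the coordinates $(\tau,s,v)$, with $v_1=x_1+iy_1$, and the form $\mu=s\,d\tau+\lambda_0$. Let $Q$ be the quotient of $\{(s,v)\neq0\}$ by the scalings $(s,v)\mapsto(u^2s,uv)$, $u>0$. It is a closed contact manifold on which $\R/\Z$ acts by translating $\tau$.

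The open set $\{x_1>0\}\subseteq Q$ is represented by the hypersurface $\{x_1=2\}$. There $\mu=s\,d\tau+dy_1+\lambda_0(w)$, with $w=(v_2,\dots,v_n)$. On $\partial_-$ we have $\lambda=p\,dq+d\langle p,q\rangle+\lambda_0$. So the substitution
\begin{equation}
q=e^{2\pi i\tau},\qquad s=2\pi\langle p,iq\rangle,\qquad y_1=\langle p,q\rangle
\end{equation}
identifies $\partial_-$ with $\{x_1>0\}$. It turns $R_t$ into the translation of $\tau$, which we denote by $R_t$ on all of $Q$.

The open set $\{s>0\}$ is represented by $\{s=1\}$, where $\mu=d\tau+\lambda_0$. Thus for small $\delta>0$ the neighbourhood $O=\{|v|^2<\delta s\}$ of the orbit $F=\{s>0,\ v=0\}$ has a contact embedding $e:O\to P|_D$ with $e\circ R_t=\varphi_t\circ e$. The circles $S$ and $F$ bound the invariant annulus
\begin{equation}
\mathcal A=\{s\geq0,\ x_1\geq0,\ y_1=0,\ w=0\}\subseteq Q.
\end{equation}

\emph{Step 2: the attaching map.} For a smooth loop of unitary matrices $E_\tau$, let $G_\tau(v)$ be the value of $\lambda_0$ on the velocity of the curve $\tau\mapsto E_\tau v$. The map
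\begin{equation}
\Theta_E(\tau,s,v)=(\tau,\ s-G_\tau(v),\ E_\tau v)
\end{equation}
preserves $\mu$ and commutes with the scalings. So it is a contactomorphism of $Q$, and it fixes $F$ pointwise. Let $\Theta$ be this map for $E_\tau={\rm diag}(e^{-2\pi il\tau},e^{2\pi il\tau},1,\dots,1)$, where $l$ is an integer with $\pi l\delta>1$. Its $s$-component is $s+\pi l(|v_1|^2-|v_2|^2)$. Hence $O'=\Theta^{-1}(O)$ is an $R_t$-invariant open set containing $\mathcal A$.

The loop $E$ is contractible in $SU(2)$, so $\Theta$ is the end of a contact isotopy fixing $F$. Cutting off this isotopy gives $\Theta'\in\Cont(O)$ with $\Theta'=\Theta$ near $F$. Then
\begin{equation}
j_0=e\circ(\Theta')^{-1}\circ\Theta:O'\to P|_D
\end{equation}
is a contact embedding which equals $e$ on an invariant open neighbourhood $O''$ of $F$.

Choose $\eps_0$ with $N_{\eps_0}\subseteq O'$. By Lemma \ref{lem:slices}(i) there are $\eps<\eps_0/2$ and $g\in\Cont(V_{\eps_0})$ with
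\begin{equation}\label{eq:displace belt}
g(V_{2\eps})\cap V_{2\eps}=\emptyset.
\end{equation}
On $\{x_1=2\}$, the contact vector field $s\partial_s+y_1\partial_{y_1}+\frac12w\partial_w$ is $R_t$-invariant. Its flow acts transitively on the set of $R_t$-orbits in the interior of $\mathcal A$. Cutting it off invariantly, we find $\chi\in\Cont(O')$ which commutes with $R_t$ and moves an orbit in $N_\eps$ into $O''$. Put $j=j_0\circ\chi:N_{\eps_0}\to P|_D$. By construction there is a non-empty invariant open set $\Omega\subseteq N_\eps$ on which $j\circ R_t=\varphi_t\circ j$. Let $X$ be the surgery along $j$.

\emph{Step 3: a loop on $X$.} Identify $N_{\eps_0}$ with its image in $P$. The orbits in $\Omega$ are homotopic to $S$ in $N_\eps$. By (H1) there is $\sigma\in\Cont(N_\eps)$ with $\sigma(S)\subseteq\Omega$. The maps $R_t\sigma^{-1}R_t^{-1}$ are supported in a fixed compact subset of $N_\eps$, so they extend to $P$. Define the loop
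\begin{equation}
\ell_t=(R_t\sigma^{-1}R_t^{-1})\circ\varphi_t\circ\sigma.
\end{equation}
Outside that compact set it is generated by the Reeb field. For $x$ near $S$ we have $\varphi_t(\sigma(x))=R_t(\sigma(x))$, and so $\ell_t(x)=R_t(x)$. The gluing map of the surgery commutes with $R_t$. Therefore $\ell$ induces a loop on $X$, still called $\ell$, which equals $R_t$ near $\Sigma$ and is positive outside a compact subset of $V_\eps$.

Since $n\geq2$, this loop has a fixed point $(0,0,w_0)\in\Sigma$. The contact hyperplane there is $\R^2_q\oplus\R^2_p\oplus(\C w_0)^\perp$. The loop acts on the first two summands through $SO(2)\subseteq SU(2)$ and trivially on the third. So $\ell$ is frame-trivial.

\emph{Step 4: a power of $[\ell]$ is positive.} Apply Proposition \ref{prop:powers} with $U=X\setminus\overline{V_\eps}$, and let $b$ be the resulting function. Choose $h\geq0$ which is supported in $U$ and positive on $X\setminus V_{2\eps}$. Put $b'=g_*b$ and $h'=g_*h$. By \eqref{eq:displace belt}, the supports of $b$ and $b'$ are disjoint, $h$ is positive on the support of $b'$, and $h'$ is positive on $V_{2\eps}$. After multiplying $h$ by a large constant, we have $h\geq b'$ and $h'\geq b$.

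Taking $f=f^{-2h}$ in \eqref{eq:powers} gives $[\ell]^k\geq f^{-b}f^{2h}=f^{2h}f^{-b}$ for some $k$. Conjugation by $g$ gives $[\ell]^k\geq f^{-b'}f^{2h'}$. Since $f^{-b}$ and $f^{-b'}$ commute,
\begin{equation}
[\ell]^{2k}\geq f^h\,(f^hf^{-b'})\,(f^{-b}f^{h'})\,f^{h'}\geq f^hf^{h'}.
\end{equation}
The last element is generated by $h+(\phi^h_t)_*h'$. This function is positive everywhere, because a zero of $h$ is fixed by $\phi^h_t$ and lies in $V_{2\eps}$. By (O1), the frame-trivial class $[\ell]^{2k}$ contains a positive loop.
\eproof

\section{Proof of Theorem \ref{thm:closed}}\label{sec:proof closed}

\subsection{A fillable prequantization}\hfill

\begin{lem}\label{lem:filling}
For $n\geq2$ there is a Liouville domain $W_0$ whose boundary, with the induced contact form, is a connected Stein fillable prequantization $(P^{2n+1},\alpha_P)\to B$ with the following properties.

(i) Over an open subset of $B$ which is not dense, $P$ is
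\begin{equation}
U=\R/\Z\times T^n\times(-\delta,\delta)^n,\qquad \alpha_P=d\tau+(\eta+\eta_0)\cdot d\theta,
\end{equation}
in coordinates $(\tau,\theta,\eta)$, where $\delta>0$ and $\eta_0\in\R^n$ are constants.

(ii) The map $\pi_1(U)\to\pi_1(W_0)$ is injective.

(iii) There is a homomorphism $\vartheta:\pi_1(W_0)\to\Z$ which on $\pi_1(U)$ is given by integrating $d\theta_1$.
\end{lem}

\bproof
Let $s$ be a holomorphic section, with simple zeros, of a line bundle of degree three on $\C/\Z^2$. The exterior tensor power of this bundle on $A=(\C/\Z^2)^{n+1}$ is very ample. Let $\omega$ be the flat product K\"ahler form representing its Chern class, and let $s_0=s\boxtimes\dots\boxtimes s$. Choose a zero $z_0$ of $s$ and a simple closed geodesic $\gamma$ which avoids all zeros. Then $s_0$ vanishes transversely along the isotropic torus $L_0=\{z_0\}\times\gamma^n$.

Some product of sections has no zero on $L_0$. By Bertini's theorem we can perturb it to a section $s_1$ which in addition is transverse to the zero section. Then $B_\zeta=\{s_0=\zeta s_1\}$ is smooth for all but finitely many $\zeta\in\C$, and it is connected by the Lefschetz theorem. Near $L_0$, the $B_\zeta$ are the fibres of the holomorphic submersion $s_0/s_1$. Symplectic parallel transport carries $L_0$ to a Lagrangian torus $L$ in a smooth $B=B_\zeta$. As $L$ is isotopic to $L_0$, the group $\pi_1(L)$ maps isomorphically onto a direct summand of $\pi_1(A)$.

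The divisor $B$ is Poincar\'e dual to $[\omega]$. So the complement $W_0$ of a standard tubular neighbourhood of $B$ is a Liouville domain. After a constant rescaling of the Liouville form, its boundary is a prequantization $P$ of $(B,\omega)$ whose fibres are the meridians of $B$; see \cite{gir17} and \cite[Section 2]{dl19}. The affine variety $A\setminus B$ provides a Stein filling of $P$.

The bundle $P$ is trivial over a Weinstein neighbourhood $T^n\times(-\delta,\delta)^n$ of $L$, since its real Euler class vanishes there and $H^2(T^n;\Z)$ has no torsion. In a trivialization, $\alpha_P-d\tau-\eta\cdot d\theta$ is a closed form on the base. A gauge transformation makes it constant, which proves (i).

The meridian has infinite order in $\pi_1(W_0)$. Indeed, a disc in $W_0$ bounding its $k$-th multiple closes up to a sphere in $A$ whose intersection number with $B$ is $\pm k$, and $\pi_2(A)=0$. The kernel of $\pi_1(U)\to\pi_1(A)$ is generated by the meridian, so (ii) follows. For (iii), extend $d\theta_1:\pi_1(L)\to\Z$ to $\pi_1(A)$ and pull back to $W_0$.
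\eproof

\subsection{The manifold and the upper bound}\hfill

Apply Proposition \ref{prop:surgery} to $P$, with $P|_D$ disjoint from $\overline U$. The resulting manifold $X$ contains $U$ and has a frame-trivial positive loop. Put
\begin{equation}
M_0=X\,\#\,ST^*T^{n+1},\qquad M=X\,\#\,(ST^*T^{n+1}\,\#\,Y).
\end{equation}
The manifold $M_0$ is Stein fillable. We take the attaching ball in $X$ to be disjoint from $\overline U$. We take the attaching balls in $ST^*T^{n+1}$ to be disjoint from the projection of a Lagrangian torus $K_0=T^{n+1}\times\{p_0\}\subseteq T^*T^{n+1}$ with $p_0\neq0$. Let $\alpha$ be a contact form on $M$ which equals $\alpha_P$ on $U$.

Let $W$ be the filling of $M$ obtained from $W_0$, the unit disc bundle of $T^*T^{n+1}$ and a filling of $Y$ by attaching the three handles. The attaching circle of the $2$-handle lies in $P|_D$, so $\vartheta$ vanishes on it. Therefore $\vartheta$ extends to $\pi_1(W)$, by zero on the other two pieces.

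Since $\vartheta$ is non-zero on $\pi_1(U)$, the group $\pi_1(X)$ is non-trivial. So $\pi_1(M)$ is a free product of two non-trivial groups, and its centre is trivial. The torus $K_0$ lies in $SM$, and $\pi_1(K_0)$ is a free factor of $\pi_1(W)$. By Proposition \ref{prop:orderable}, $M$ is strongly orderable.

Lemma \ref{lem:point} gives a loop on $X$ which is the identity near the point where the connected sum is made, and which is positive outside a compact subset of the attaching ball. Extend it by the identity to $M$. It is then positive on $U$ and non-negative outside a compact subset of the neck. By Proposition \ref{prop:powers} there is a constant $C$ with
\begin{equation}\label{eq:upper}
d_\alpha(\id,\phi)\leq C\qquad\text{for all }\phi\in\Cont(U).
\end{equation}

\subsection{The homomorphism and the lower bound}\hfill

Choose smooth functions $h_1,h_2,\ldots:(-\delta,\delta)\to[-1,1]$ with disjoint compact supports, such that $h_i$ increases from $-1$ to $1$, with $h_i'>0$, on some open interval $I_i$. Write $\eta=(\eta_1,\eta')$ and $\theta=(\theta_1,\theta')$. Let $\beta(\eta')\in[0,1]$ be compactly supported and equal to $1$ near $0$. For $a\in\R^\infty$ put
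\begin{equation}
H_a=\beta(\eta')\sum_ia_ih_i(\eta_1),\qquad\Phi(a)=\phi_1^{H_a}\in\Cont(U).
\end{equation}
A Hamiltonian $H(\eta)$ generates the flow
\begin{equation}
\dot\eta=0,\qquad\dot\theta=\partial_\eta H,\qquad\dot\tau=H-(\eta+\eta_0)\cdot\partial_\eta H.
\end{equation}
These flows preserve $\alpha$ and commute, so $\Phi$ is a homomorphism. Clearly $d^\alpha_{SH}(\id,\Phi(a))\leq\max|H_a|=\|a\|_\infty$. By \eqref{eq:upper} and right invariance, it remains to prove
\begin{equation}\label{eq:lower}
d^\alpha_{SH}(\id,\Phi(a))\geq|a_i|\qquad\text{whenever }a_i\neq0.
\end{equation}

Let $\overline W\to\widehat W$ be the infinite cyclic covering defined by $\vartheta$. On the preimage of $U$, the coordinate $\theta_1$ is real-valued. The planar region
\begin{equation}
\{(\theta_1,\eta_1)\,|\,\eta_1\in I_i,\ 0<\theta_1<|a_i|h_i'(\eta_1)\}
\end{equation}
has area $2|a_i|$, and the shear $\theta_1\mapsto\theta_1+a_ih_i'(\eta_1)$ displaces it. Let $\Delta$ be a smooth closed disc in this region. Then
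\begin{equation}
K=\{r=\tfrac12,\ (\theta_1,\eta_1)\in\partial\Delta,\ \eta'=0\}\subseteq S\overline M,
\end{equation}
with $\tau$ and $\theta'$ arbitrary, is a Lagrangian torus. The lift of $\phi^{H_a}_t$ displaces it at time one. All loops in $\Cont(M)$ have contractible orbits, because $\pi_1(M)$ has trivial centre. So the lift of \emph{every} contact isotopy from $\id$ to $\Phi(a)$ has the same time-one map, and it displaces $K$.

We now estimate $\hbar(K,J)$. Recall that $\widehat W_0\subseteq\widehat W$. Choose $J$ on $\widehat W$ to be of contact type near $\partial W_0$, which means that $dr\circ J=-\lambda$ there for the radial coordinate of $\widehat W_0$. By the integrated maximum principle \cite[Lemma 7.2]{as10}, a $J$-holomorphic disc in $\widehat W$ with boundary in the interior of $W_0$ is contained in $W_0$. Over $U$ the radial coordinates of $\alpha_P$ and $\alpha$ agree, so $K$ projects into the interior of $W_0$.

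Let $u$ be a non-constant holomorphic disc in $\overline W$ with boundary on $K$. Its projection to $\widehat W$ lies in $W_0$. By Lemma \ref{lem:filling}(ii), the boundary of $u$ has trivial image in $\pi_1(U)$, so it has degree zero in $\tau$ and in $\theta'$. It is therefore homotopic in $K$ to a multiple of $\partial\Delta$. By Stokes' theorem, the area of $u$ is a positive integer multiple of $\frac12{\rm area}(\Delta)$. Hence $\hbar(K,J)\geq\frac12{\rm area}(\Delta)$.

Lemma \ref{lem:displacement} with $r_0=\frac12$ now gives $d^\alpha_{SH}(\id,\Phi(a))\geq\frac12{\rm area}(\Delta)$. The area of $\Delta$ can be taken arbitrarily close to $2|a_i|$. This proves \eqref{eq:lower} and the theorem. \eproof

\end{document}
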